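# Incompressibility and memory of partially frozen electron glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the short-time incompressibility of the lattice Coulomb glass in two and three dimensions, including rearrangements of all orders. Suppose that an equilibrated sample is gated while a random fraction $p>0$ of its sites, however small, keeps its occupation. We prove that at $T=0$ a shift $\delta$ of the Fermi level admits only a density $o(\delta)$ of new carriers, however the other electrons relax. The displacement of the density of states therefore survives relaxation in full. The frozen fraction need not be imposed, since standard hopping kinetics produces one at every finite time. The result extends to low temperatures. It assumes neither a glass transition nor any shape of the Coulomb gap.

## 1. Introduction

The idea that localized electrons with Coulomb repulsion form a glass dates from 1982 [1]. The standard evidence comes from slow capacitance relaxation in doped semiconductors [2], and from indium-oxide and granular films, whose conductance keeps a dip at the gate voltage at which they were equilibrated [3].

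Lebanon and Müller [4] traced this dip to a shift $\Delta E_F$ of the Fermi level relative to the bulk of the density of states. Their explanation requires the shift to outlive the hops that the new carriers set off. In Ref. [5] they supported this in two ways. They estimated the first generation of destabilized pairs, assuming independent site energies and a linear Coulomb gap [6]. They also simulated single-hop descent at $T=0$ and found $\Delta E_F\propto\Delta\nu^{1/2}$ for an injected density $\Delta\nu$, which means that the compressibility vanishes. Suppressed short-time screening was discussed earlier in Ref. [7], and it appears in mean-field theories of electron glasses and pinned Wigner crystals [8]. Other theories of the dip invoke slow clusters or rare slow regions [9].

Later simulations complicate the picture. The mean size of the avalanche that follows a single injection diverges with the system size [10], so the first generation of hops need not be representative. Moreover, no sign of the equilibrium glass transition of mean-field theory was found [11]. We know of no derivation of the incompressibility in finite dimensions that controls the avalanches. Here we give a rigorous one.

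## 2. Frozen sites and the memory effect

We consider $N=L^d$ sites of a periodic lattice, $d=2$ or $3$, with occupations $n_i\in\{0,1\}$ and particle number $M(n)=\sum_i n_i$. In units $e^2/\kappa a=1$,

$$H(n)=\frac12\sum_{i\ne j}V_{ij}n_in_j+\sum_i(\phi_i-\mu)n_i. \tag{1}$$

The local energies are $E_i=\phi_i+(Vn)_i$, with $V_{ii}=0$. Before gating, the sample is in a configuration $\sigma$ drawn from the Gibbs state at temperature $T\le T_0\le1$. At $T=0$, $\sigma$ is the ground state. We make three assumptions.

**(a)** $V$ is the Ewald-summed $1/r$ interaction, with a neutralizing background that follows the filling. For $k\neq0$ its Fourier transform is $A|k|^{1-d}+O(1)$, with $A=2\pi(d-1)$, and at $k=0$ it is bounded. We use only translation invariance and the resulting decomposition

$$V=K^{-1}+V',\qquad K=A^{-1}(-\Delta)^{(d-1)/2}. \tag{2}$$

Here $\Delta$ is the lattice Laplacian, $K^{-1}$ vanishes on constants, and the operator norm of $V'$ is bounded uniformly in $L$.

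**(b)** The $\phi_i$ are independent, with a common Lipschitz density $w$ of finite variance and finite Fisher information $I=4\int[(\sqrt w)']^2$. Gaussian disorder of any strength qualifies, as does a box with smoothly rounded edges.

**(c)** The band is partially filled. For some $\nu_0>0$ independent of $T$, the filling $\bar\nu=M(\sigma)/N$ lies in $[\nu_0,1-\nu_0]$ with probability tending to one as $L\to\infty$.

We also treat a variant in $d=2$ with a weakly random background charge. It adds the term $-q\cdot K^{-1}n$ to (1), where the $q_i$ are independent and identically distributed, with $|q_i|\le\nu_0/4$ and finite Fisher information.

Let $F$ be a set of frozen sites, containing each site independently with probability $p$, independently of the disorder and of $\sigma$. We write $\mathbb E$ for the average over all randomness. Constants $C,c$ depend on the model but not on $L$, $T$, $p$ or the gate shift.

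**Theorem.** *Let $\delta>0$ be small enough, $\delta^{1/2}\le p<1$, and $L$ large enough (depending on $\delta,p,T$). Let $n$ be any random configuration that agrees with $\sigma$ on $F$, and put*

$$\Delta\nu=N^{-1}\mathbb E[M(n)-M(\sigma)],\qquad e=N^{-1}\mathbb E[H(n)-H(\sigma)].$$

*Then*

$$\delta\,\Delta\nu\le e+C\,(T^2+\eta\,\delta^2), \tag{3}$$

*where*

$$\eta=\eta(\delta)=\begin{cases}p^{-1}[\ln(1/\delta)]^{-1/2},& d=2,\\[2pt] p^{-8/7}[\delta\ln(1/\delta)]^{1/7},& d=3,\\[2pt] p^{-6/5}[\delta\ln(1/\delta)]^{1/5},& d=2\text{ with random background}.\end{cases} \tag{4}$$

The point is that $\eta\to0$ with $\delta$. For a compressible system, (3) could hold only with $\eta$ of order one. Nothing is assumed about how $n$ is reached, and it may be the exact ground state of the unfrozen sites.

The proof rests on three observations.

*i)* The energy gained from the gate is small, so freezing one more site must be cheap on average. This forces almost every site that changes its occupation to have been soft before gating.

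*ii)* Soft sites are dilute. In a ball that is not too large, they belong to a single collective excitation, which flips either entirely or not at all.

*iii)* The Coulomb interaction suppresses the fluctuations of the charge in the ball. As a consequence, that excitation is almost always neutral.

Several of the tools are borrowed. Random pinning is used in glass physics and in inference [12]. Flexibilities and critical droplets are due to Newman and Stein [13]. Our one- and two-site bounds are classical analogues of the Wegner and Minami estimates [14]. The derivative in $p$ is Russo's formula [15], and shifting the disorder in a region is an idea of Aizenman and Wehr [16].

## 3. Stability of the gated state against fast relaxation

**Thermal energy.** Let $Z(T)=\sum_n e^{-[H(n)-\min H]/T}$. The Gibbs entropy is the sum of the nonnegative terms $\ln Z$ and $\langle H-\min H\rangle/T$, and it is at most the sum of the single-site entropies. As a function of $\phi_j$, $\langle n_j\rangle$ is a Fermi function of width $T$, whose entropy integrates to $\pi^2T/3$. With $C_0=\pi^2\|w\|_\infty/3$ we get, for every $T$,

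$$\mathbb E\ln Z(T)\le C_0TN,\qquad e_T\equiv N^{-1}\mathbb E[H(\sigma)-\min H]\le C_0T^2. \tag{5}$$

To treat all temperatures together, we realize $\sigma$ as the minimizer of $\tilde H(n)=H(n)-T\zeta_n$. The $\zeta_n$ are independent standard Gumbel variables, one per configuration. This minimizer has exactly the Gibbs distribution [17]. All minimizers below are almost surely unique.

**The optimal response.** Let $\tau$ minimize $H-\delta M$ among the configurations that agree with $\sigma$ on $F$. Put $x=\tau-\sigma$ and

$$\Delta\nu_\tau=N^{-1}\mathbb E M(x),\qquad \gamma(p)=N^{-1}\mathbb E\big[(H-\delta M)(\sigma)-(H-\delta M)(\tau)\big].$$

Every $n$ in the theorem obeys $\delta\Delta\nu-e\le\gamma(p)$, so it suffices to bound $\gamma$. Since $H(\tau)\ge\min H$,

$$\gamma(p)-e_T\le\delta\,\Delta\nu_\tau. \tag{6}$$

Let $c_j\ge0$ be the increase of the minimum when site $j$ is added to $F$. It vanishes unless $x_j\neq0$. Differentiating the product measure of $F$ and using translation invariance gives

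$$-\gamma'(p)=\frac{\mathbb E c_j}{1-p}\ge\mathbb E c_j. \tag{7}$$

We also need the excitations of the initial state. Let $\sigma+y^j$ minimize $\tilde H$ subject to $n_j\ne\sigma_j$. We call $y^j$ the droplet of $j$, and $f_j=\tilde H(\sigma+y^j)-\tilde H(\sigma)$ its flexibility.

Fix $\varepsilon>0$. A site with $x_j\neq0$ is called *soft* if $c_j+f_j\le\varepsilon$, and *hard* otherwise.

**Hard sites are rare.** Let us fix all random variables except $\phi_j$, with $j\notin F$. There is a threshold $a$ such that $\sigma$ is one fixed configuration with $\sigma_j=0$ for $\phi_j>a$, and another with $\sigma_j=1$ for $\phi_j<a$. Also $f_j=|\phi_j-a|$.

On the branch $\phi_j>a$ the constraint on $\tau$ does not change. Hence there is a second threshold $b$ such that $x_j\ne0$ exactly for $a<\phi_j<b$. On this interval $c_j=b-\phi_j$, so $c_j+f_j=b-a$.

If $b-a>\varepsilon$, the Lipschitz property lets us compare the last $\varepsilon/2$ of the interval with the preceding $\varepsilon/2$:

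$$\int_a^b w\le2\int_a^{b-\varepsilon/2}w+C\varepsilon^2\le\frac4\varepsilon\int_a^b(b-\phi)\,w(\phi)\,d\phi+C\varepsilon^2.$$

The other branch is symmetric. Averaging and using (7), we find

$$\mathbb P(j\text{ hard})\le4|\gamma'(p)|/\varepsilon+C\varepsilon^2. \tag{8}$$

**Soft sites flip with their droplet.** For $k\ne j$, each of the following events has probability at most $C\varepsilon^2$:

- (A) $j$ is soft, $y^j_k=0$ and $f_k\le\varepsilon$;
- (B) $j$ is soft, $y^j_k\ne0$ and $x_k=0$.

To see this, fix all random variables except $(\phi_j,\phi_k)$. For each of the four values of $(n_j,n_k)$, the constrained minimizer of $\tilde H$ does not depend on $(\phi_j,\phi_k)$. Its energy is a constant plus $n_j\phi_j+n_k\phi_k$. Specifying $(\sigma_j,\sigma_k)$ therefore fixes $\sigma$, and with it the constraint on $\tau$. The same remarks then apply to the minimizers of $H-\delta M$ under that constraint. Write $s_i=1-2\sigma_i=\pm1$.

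In case (A), up to additive constants, $f_j=s_j\phi_j$, while $f_k$ equals $s_k\phi_k$ or $s_j\phi_j+s_k\phi_k$.

In case (B), up to additive constants, $f_j=s_j\phi_j+s_k\phi_k$. Freezing $j$ returns it to $\sigma_j$ and either leaves $k$ alone or flips it away from $\sigma_k$. So $c_j$ equals $-s_j\phi_j$ or $-s_j\phi_j+s_k\phi_k$.

In each of these finitely many cases, two affine functions with Jacobian at least one in modulus must lie in $[0,\varepsilon]$. This confines $(\phi_j,\phi_k)$ to an area at most $\varepsilon^2$, which proves the claim.

Now take a set $B$ of sites, and write $Q(n)=\sum_{j\in B}n_j$ and

$$Y=\max\{Q(n-\sigma):\ \tilde H(n)\le\tilde H(\sigma)+\varepsilon\}\ge0.$$

Call $j\in B$ *exceptional* if (A) or (B) occurs for some $k\in B$. The mean number of exceptional sites is at most $C\varepsilon^2|B|^2$.

Suppose that $B$ contains a soft site $j$ that is not exceptional. For $k\in B$ with $y^j_k\ne0$, the failure of (B) gives $x_k=s_k=y^j_k$. For $k\in B$ with $y^j_k=0$, the failure of (A) shows that $x_k=0$ unless $k$ is hard. Since $f_j\le\varepsilon$, we have $Q(y^j)\le Y$. If $B$ contains no such $j$, every flipped site in $B$ is hard or exceptional. In both cases

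$$Q(x)\le Y+\#\{\text{hard sites in }B\}+\#\{\text{exceptional sites in }B\}.$$

As $\mathbb EQ(x)=|B|\Delta\nu_\tau$, this yields

$$|B|\,\Delta\nu_\tau\le\mathbb EY+4|B|\,|\gamma'|/\varepsilon+C\varepsilon^2|B|^2. \tag{9}$$

Only the equilibrium quantity $\mathbb EY$ remains to be bounded.

**Charged excitations require charge fluctuations.** Let $\sigma'$ be the minimizer of $\tilde H$ after all $\phi_j$ in $B$ are lowered by $2\varepsilon$. If $n$ attains $Y$, then

$$\tilde H(\sigma)-2\varepsilon Q(\sigma')\le\tilde H(\sigma')-2\varepsilon Q(\sigma')\le\tilde H(n)-2\varepsilon Q(n)\le\tilde H(\sigma)+\varepsilon-2\varepsilon Q(n).$$

Thus $Q(\sigma')\ge Q(n)-\frac12$. Charges are integers, so $Y\le Q(\sigma')-Q(\sigma)$.

Let $P$ and $P'$ be the original and shifted disorder densities, and let $h^2=\int(\sqrt{P'}-\sqrt P)^2$. This quantity is subadditive over independent variables, so $h^2\le\varepsilon^2I|B|$. Writing $P'-P=2\sqrt P(\sqrt{P'}-\sqrt P)+(\sqrt{P'}-\sqrt P)^2$, we have for every bounded $X$

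$$|\mathbb E'X-\mathbb EX|\le2h\,(\mathbb EX^2)^{1/2}+h^2\sup|X|. \tag{10}$$

We apply this to

$$X_1=Q(\sigma)-|B|\bar\nu\qquad\text{and}\qquad X_2=|B|\big(\mathbb E[\bar\nu\,|\,\phi_B]-\mathbb E\bar\nu\big).$$

Both are bounded by $|B|$, and their two changes add up to $\mathbb E[Q(\sigma')-Q(\sigma)]$.

If the lattice holds $J$ disjoint translates of $B$, the corresponding copies of $X_2$ are orthogonal projections of $|B|\bar\nu$ onto mutually orthogonal subspaces. So $\mathbb EX_2^2\le|B|^2/J$, which vanishes as $L\to\infty$. Consequently

$$\mathbb EY\le C\varepsilon|B|^{1/2}\big[(\mathbb EX_1^2)^{1/2}+o(1)\big]+C\varepsilon^2|B|^2, \tag{11}$$

where $o(1)$ refers to $L\to\infty$ and is independent of $\varepsilon$ and $p$.

Without interactions, $\mathbb EX_1^2$ would be of order $|B|$ and nothing would be gained. The Coulomb law enters in the next step.

**Suppression of charge fluctuations.** Let $U=K^{-1}\sigma$, so that $KU=\sigma-\bar\nu$. Given the other occupations, $\sigma_j$ follows the Fermi distribution in $E_j-\mu$. Hence $\theta_j=[(2\sigma_j-1)(E_j-\mu)]_+$ satisfies $\mathbb E\theta_j^2\le T^2$. Put

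$$b_j=|\phi_j-\mu|+|(V'\sigma)_j|+\theta_j.$$

Then $\mathbb E\sum_jb_j^2\le CN$. Moreover, $U_j\le b_j$ on occupied sites and $U_j\ge-b_j$ on empty sites.

The matrix $K$ is symmetric, with zero row sums and nonpositive off-diagonal entries. For $d=2$ the sign follows from $(-\Delta)^{1/2}\propto\int_0^\infty(1-e^{t\Delta})t^{-3/2}dt$. For any nondecreasing function $G$ we therefore have

$$\sum_j(\sigma_j-\bar\nu)G(U_j)=\frac12\sum_{i\ne j}|K_{ij}|(U_i-U_j)\big(G(U_i)-G(U_j)\big)\ge0. \tag{12}$$

Choosing $G(U)=U_+^2$ and then $G(U)=-U_-^2$ gives

$$\bar\nu\sum_j(U_j)_+^2\le\sum_{\rm occupied}b_j^2,\qquad(1-\bar\nu)\sum_j(U_j)_-^2\le\sum_{\rm empty}b_j^2.$$

On the event in assumption (c), it follows that $\sum_jU_j^2\le\nu_0^{-1}\sum_jb_j^2$. The complementary event contributes only $o(1)$ to $\mathbb EX_1^2$.

Let $B$ now consist of the sites within distance $R\ge1$ of a point $z$, and average over $z$ uniformly in the continuous torus. The standard Bessel-function bound for the indicator $\chi_R$ of a ball is

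$$|\hat\chi_R(k)|^2\le C\min(R^{2d},R^{d-1}|k|^{-d-1}).$$

For $k$ in the Brillouin zone, the same bound holds for the sum of $|\hat\chi_R|^2$ over the reciprocal-lattice translates of $k$. The symbol of $K$ is at most $C|k|^{d-1}$. Parseval's identity in $z$ thus gives

$$\langle X_1^2\rangle_z\le CR^2N^{-2}\sum_k|\hat U(k)|^2\,\psi(R|k|),\qquad\psi(s)=\min(s^{2d-2},s^{d-3}),$$

where $N^{-2}\sum_k|\hat U(k)|^2=N^{-1}\sum_jU_j^2$.

In $d=3$ we have $\psi\le1$. In $d=2$ the sum of $\psi(R|k|)$ over $R=1,2,4,\dots$ is bounded uniformly in $k$. Hence

$$\mathbb E\langle X_1^2\rangle_z\le R^2\lambda(R)^2+o(1),\qquad\begin{cases}\lambda(R)\le C,&d=3,\\ \sum_{R=1,2,4,\dots}\lambda(R)^2\le C,&d=2.\end{cases} \tag{13}$$

**Choice of the radius.** We insert (11) and (13) into (9), average over $z$, and divide by the volume of the ball:

$$\Delta\nu_\tau\le C\varepsilon\big[R^{1-d/2}\lambda(R)+\varepsilon R^d+o(1)\big]+4|\gamma'|/\varepsilon. \tag{14}$$

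Fix $\varepsilon_0\le1/2$. In $d=3$ take $R=\varepsilon_0^{-2/7}$ and set $g=\varepsilon_0^{1/7}$. In $d=2$ set $g=[\ln(1/\varepsilon_0)]^{-1/2}$. By (13), some dyadic $R\le\varepsilon_0^{-1/4}$ has $\lambda(R)\le Cg$, and we take that one. For large $L$, all $0<p<1$ and all $\varepsilon\le\varepsilon_0$, we then have

$$\Delta\nu_\tau\le C_1\big(g\,\varepsilon+|\gamma'(p)|/\varepsilon\big), \tag{15}$$

with $C_1$ independent of $\varepsilon_0$.

**Random background.** Up to (9) the argument is unchanged. Now $U=K^{-1}(\sigma-q)$, and the factor $\sigma_j-\bar\nu$ in (12) becomes $\sigma_j-\bar\nu-(q_j-\bar q)$, where $\bar q$ is the spatial mean. Since $|q_j-\bar q|\le\nu_0/2$, the bound on $\sum_jU_j^2$ holds with $2/\nu_0$ in place of $1/\nu_0$. The charge $X_1$ acquires the extra term $\sum_{j\in B}(q_j-\bar q)$, so $\mathbb E\langle X_1^2\rangle_z\le CR^2+o(1)$.

The gain comes from a cheaper way of lowering the potential in $B$ by $2\varepsilon$. We shift $q$ by $2\varepsilon K\mathbf 1_B$ and every $\phi_j$ by $-2\varepsilon|B|/N$. In $d=2$, $\|K\mathbf 1_B\|^2$ is proportional to the number of bonds leaving $B$, so this shift has $h^2\le C\varepsilon^2(R+o(1))$.

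Using this shift for $X_1$ in (10), and treating $X_2$ as before, turns the bracket in (14) into $R^{-1/2}+\varepsilon R^2+o(1)$. With $R=\varepsilon_0^{-2/5}$, Eq. (15) holds with $g=\varepsilon_0^{1/5}$.

**Integration over the frozen fraction.** Let $\bar\gamma=\gamma-e_T$. This function is nonincreasing, and $\bar\gamma\le\delta$ by (6). If $\bar\gamma(p)\le0$, Eq. (3) follows from (5). Otherwise $\bar\gamma>0$ on $(0,p]$.

At each point of this interval we combine (6) and (15), choosing $\varepsilon=\min\{\varepsilon_0,\bar\gamma/(2C_1\delta g)\}$. This gives $|\bar\gamma'|\ge\bar\gamma\varepsilon/(2C_1\delta)$, that is,

$$-(\ln\bar\gamma)'\ge\frac{\varepsilon_0}{2C_1\delta}\qquad\text{or}\qquad\Big(\frac1{\bar\gamma}\Big)'\ge\frac1{4C_1^2\delta^2g}.$$

Both left sides are nonnegative, and one of the two inequalities holds on a set of length at least $p/2$. Hence

$$\bar\gamma(p)\le\max\Big\{\delta\,e^{-p\varepsilon_0/(4C_1\delta)},\ \frac{8C_1^2\delta^2g}{p}\Big\}.$$

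Finally take $\varepsilon_0=(8C_1\delta/p)\ln(1/\delta)$, which is below $\delta^{1/4}$ for small $\delta$. The first entry becomes $\delta^3$, and $g/p\le C\eta$. Therefore $\gamma(p)\le C_0T^2+C\eta\delta^2$, which proves the theorem. $\square$

## 4. Incompressibility at $T=0$ and at low temperature

Fix $p>0$ and raise the chemical potential of the reservoir by a small $\delta$. At $T=0$, allow any sequence of moves that leave $F$ untouched and do not increase $H-\delta M$. The moves may have any range and involve any number of electrons. Then $e\le\delta\Delta\nu$, and (3) applied at $2\delta$ gives

$$\Delta\nu\le C\eta\,\delta=o(\delta). \tag{16}$$

The compressibility thus vanishes for every $p>0$. In $d=2$, admitting a density $\Delta\nu$ requires $\delta\ge c\,p\,\Delta\nu\sqrt{\ln(1/\Delta\nu)}$. Up to logarithms, it requires $\delta\gtrsim\Delta\nu^{7/8}$ in $d=3$, and $\delta\gtrsim\Delta\nu^{5/6}$ in $d=2$ with a random background. If $\Delta\nu$ is prescribed instead, as in Ref. [5], we can choose $\delta$ in (3) so that $C\eta\delta\le\Delta\nu/2$. The energy per added carrier, $e/\Delta\nu$, then obeys the same lower bounds after any relaxation.

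Full equilibrium, which corresponds to $p=0$, behaves differently. The equilibrium filling rises from $0$ to $1$, so $\int d\mu\,[\nu_{\rm eq}(\mu+\delta)-\nu_{\rm eq}(\mu)]=\delta$. Wherever the equilibrium compressibility is at least $\chi>0$, the filling of the gated state would be reached in equilibrium by a shift of at most $\Delta\nu/\chi$. The two Fermi levels at equal filling therefore differ by

$$\Delta E_F\ge\delta\,(1-C\eta/\chi). \tag{17}$$

In a given sample, the mean of the local energies $E_i$ depends only on the filling. So $\Delta E_F$ is exactly the displacement of the centre of the density of states relative to the Fermi level. Relaxation removes only a vanishing fraction of this displacement.

We can also bound the density $n_f=N^{-1}\mathbb E|n-\sigma|_1$ of all sites whose occupation has changed, including those in neutral avalanches. A given configuration $n$ agrees with $\sigma$ on $F$ with probability $(1-p)^{|n-\sigma|_1}$. For any auxiliary temperature $T'$, therefore,

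$$\mathbb E_F\sum_{n:\,n_F=\sigma_F}(1-p)^{-|n-\sigma|_1}e^{-[H(n)-\min H]/T'}=Z(T').$$

Keeping only the term of the final state, Jensen's inequality and (5) give $p\,n_f\le e/T'+C_0T'$. We optimize over $T'$ and use $e\le\delta\Delta\nu\le C\eta\delta^2$ to obtain

$$n_f\le C\delta\sqrt\eta/p=o(\delta). \tag{18}$$

A rigid shift carries a density of order $\delta$ of levels across any energy at which the density of states is finite. The relaxation changes the occupation of far fewer sites. This is a counterpart, valid to all orders, of the pair estimate in Ref. [5].

At $T>0$, consider any stochastic evolution that leaves $F$ untouched and preserves the Gibbs state at $\mu+\delta$. Such an evolution cannot increase the free energy $\langle H-\delta M\rangle-TS$. The final distribution thus obeys

$$\langle H\rangle-\min H\le\delta\langle M(n)-M(\sigma)\rangle+TS.$$

The Gibbs variational principle at temperature $2T$ gives $TS\le\frac12(\langle H\rangle-\min H)+T\ln Z(2T)$. With (5), we conclude that $e\le2\delta\Delta\nu+4C_0T^2$. We now apply (3) at the shift $\kappa_0(\delta+T)$, for any fixed $\kappa_0\ge4$, and find

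$$\Delta\nu\le C(\delta+T)\big[\kappa_0^{-1}+\kappa_0\,\eta\big(\kappa_0(\delta+T)\big)\big]. \tag{19}$$

Since $\kappa_0$ is arbitrary, $\Delta\nu=o(\delta+T)$ as $\delta,T\to0$. This covers shifts $\delta\sim T$, the scale that sets the width of the memory dip in Refs. [4,5].

It remains to show that ordinary kinetics supplies the frozen set. Suppose that moves act on sets $S$ of at most $m$ sites and are attempted by independent Poisson clocks. Let the attempt rates $\Gamma_S$ be translation invariant and independent of the disorder, with $\sum_{S\ni0}\Gamma_S^{1/|S|}$ bounded uniformly in $L$. This includes exchange with a reservoir and hops of unlimited length at rates $\propto e^{-2r/\xi}$, where $\xi$ is the localization length, with Metropolis acceptance.

The clock of $S$ rings before time $t$ with probability $\alpha_S=1-e^{-\Gamma_St}$. Represent this event as the joint presence of $|S|$ independent marks, one on each site of $S$ and each of probability $\alpha_S^{1/|S|}$. Sites that carry no mark are untouched up to time $t$. They occur independently of one another, of the disorder and of $\sigma$, with density

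$$p(t)=\prod_{S\ni0}\big(1-\alpha_S^{1/|S|}\big)\ge e^{-C(1+t)}, \tag{20}$$

where $C$ now also depends on $m$ and the rates. Here we used $-\ln(1-\alpha_S^{1/|S|})\le\Gamma_St+C(\Gamma_St)^{1/|S|}$. This follows from $-\ln(1-v)\le2v$ for $v\le\frac12$ when $(\Gamma_St)^{1/|S|}\le\frac12$, and from $1-\alpha^{1/s}\ge(1-\alpha)/s$ otherwise. Equations (16)–(19) therefore hold at every finite time, with no site frozen by hand.

The proof has limits. It does not reach the exponent $1/2$ observed in Ref. [5], and we do not expect the rates (4) to be optimal. It requires an equilibrated initial state and a smooth disorder distribution, whereas those simulations used quenched states and a sharp box. It also does not cover infinite times when no site is frozen.

In conclusion, an equilibrated Coulomb glass becomes incompressible as soon as any random fraction of its sites fails to respond, even if all the others relax completely. The shift of the density of states on which the memory scenario of Refs. [4,5] rests is therefore stable against avalanches of every order, and it requires no glass transition.
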